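\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sint}{\operatorname{int}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cIVT}{\mathcal{IVT}}
\newcommand{\bn}{\mathbf{n}}
\numberwithin{equation}{section}

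\title[Free boundary regularity in polyhedral domains]{A short proof of Allard-type regularity in locally polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Edelen and Li that a free-boundary varifold in a curved polyhedral cone, if close to a horizontal plane of multiplicity one, is a $C^{1,\alpha}$ graph. The proof rests on a monotonicity formula that holds at every point and every scale, and on a Hardy-type inequality. It uses no bound on the full first variation, no Sobolev inequality or Moser iteration on the varifold, and no induction on boundary strata.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns minimal hypersurfaces whose boundary may slide along the boundary of a domain with edges and corners. In the interior, the basic regularity result is Allard's theorem \cite{All}: an integral varifold with small mean curvature which is close to a plane of multiplicity one is a $C^{1,\alpha}$ graph. Gr\"uter and Jost \cite{GrJo} proved the free-boundary version in $C^2$ domains by a reflection argument. In a three-dimensional wedge, free-boundary minimal surfaces were studied by Hildebrandt and Sauvigny (see \cite{HiSa}), and capillary surfaces by Simon \cite{Si:cap}.

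Edelen and Li \cite{EL} proved an Allard-type theorem in every domain which is a small $C^2$ perturbation of a convex polyhedral cone. Its qualitative form is the following; the quantitative form is Theorem \ref{thm:main}.

\begin{theorem}[Edelen--Li]\label{thm:intro}
Let $K = K' \times \R \subset \R^{n+1}$ be a polyhedral cone domain, and let $F_i : B_1 \to B_1$ be diffeomorphisms converging to the identity in $C^2(B_1)$. Suppose $M_i$ is an integral $n$-varifold with free boundary in $F_i(K)$, that the mean curvature of $M_i$ tends to $0$ in $L^\infty$, and that $M_i \to [K' \times \{0\}]$ as varifolds in $B_1$. Then for large $i$ the set $F_i^{-1}(\spt M_i)$ agrees in $B_{1/2}$ with a graph over $K' \times \{0\}$, whose $C^{1,\alpha}$ norm tends to $0$. Here $\alpha = \alpha(K) > 0$.
\end{theorem}

Our purpose is to give a simpler proof. We know of no proof other than the original one. Short arguments are available in the interior \cite{DGS}, and there are related theorems for capillary boundary conditions in smooth domains \cite{DEGL,Wa}, but these do not treat edges.

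The proof in \cite{EL} has two substantial parts besides the blow-up argument. The first shows that the full first variation is a measure satisfying a trace inequality. This is done by induction on the dimension of the cone, using the boundary theories of \cite{All:bdry} and \cite{GrJo}. The trace inequality gives a Sobolev inequality, and Moser iteration then gives a lower density bound and a sharp $L^\infty$--$L^2$ estimate. The second part passes between the different cones which model the domain at different scales, by moving the center along a chain of boundary strata. We replace both parts by two applications of the first variation formula.

\emph{Monotonicity at every point.} Given a ball $B_r(x)$, we use the radial field whose origin is the point nearest to $x$ in the intersection of all the walls that come near the ball. This field is tangential. Its origin differs from $x$ by at most $c\,r\beta(x,r)$, where
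\[
\beta(x,r) \approx \sum_{\text{walls $W$ near } B_r(x)} \frac{d(x,W)}{r}.
\]
Each wall contributes a bounded amount to $\int_0^1 \beta(x,r)\,dr/r$. Hence the density ratio is monotone up to a bounded factor, at every $x$ (Lemma \ref{lem:mono}). The same summability says that $\beta$ is small at all but boundedly many scales. So we can iterate the excess decay at a fixed center, and skip the remaining scales.

\emph{A Hardy-type inequality.} A field which vanishes on the boundary shows that the $L^2$ height cannot concentrate in a thin boundary layer (Lemma \ref{lem:hardy}). The error term is the integral of (height)$^2\times$(tilt)$^2$, which is negligible as soon as the height is uniformly small. Thus no sharp $L^\infty$--$L^2$ estimate is needed.

Much of the framework is not new. Excess decay by comparison with a linear problem is due to De Giorgi, and the role of non-concentration estimates in it is familiar from Simon \cite{Si:cyl}. From \cite{EL} we take the idea of transporting radial and vertical fields by the chart, the eigenfunction expansion of the blow-up, and the observation that only boundedly many scales fail to be conical. Monotonicity in balls centered on a stratum, at scales where the domain is conical, appears in \cite[Section 4]{EL} (see also \cite{MW}), and is chained there to give upper density bounds. Testing with a cut-off constant vector pointing into the domain comes from \cite{Si:cap} and \cite[Section 4]{EL}.

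Beyond standard Sobolev space theory, we quote three classical results: Allard's \emph{interior} theory, the $W^{2,2}$ regularity of the Neumann problem in convex domains, and Whitney's extension theorem. Each is stated before it is used. No result of \cite{EL} is used. Two details of the quantitative statement in \cite{EL} need correction, as we show in Examples \ref{ex:two} and \ref{ex:tilt}. Neither affects Theorem \ref{thm:intro}.

\section{Notation and preliminaries}

\subsection{Notation}
We work in $\R^{n+1}$ and identify $\R^n$ with $\R^n \times \{0\}$. Balls $B_r(x)$ are open, $B_r = B_r(0)$, and $\omega_n$ is the volume of the unit $n$-ball. The distance to a set $A$ is $d_A$. For $f$ defined on part of an affine plane $q+W$, with values in $W^\perp$, we write $\graph_{q+W}(f) = \{y + f(y)\}$. Constants $c$ may change from line to line. They depend only on the cone $K$ below, and from Section \ref{sec:decay} on also on the numbers $\alpha,\rho$ in Theorem \ref{thm:main}.

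\subsection{Polyhedral cone domains}
A \emph{polyhedral cone domain} is a set
\[
K = \{ z \in \R^{n+1} : \nu_j \cdot z \ge 0 \text{ for } j = 1,\dots,N\}, \qquad |\nu_j| = 1,
\]
with non-empty interior. We allow $N = 0$. Fix a vector $\tau$ with $\nu_j \cdot \tau \ge 2$ for all $j$. For $I \subset \{1,\dots,N\}$ let
\[
K_I = \{z : \nu_j \cdot z \ge 0 \ \ \forall j \in I\}, \qquad L_I = \{z : \nu_j \cdot z = 0 \ \ \forall j \in I\}.
\]
The tangent cone $T_zK$ at $z \in K$ is $K_I$ with $I = \{j : \nu_j \cdot z = 0\}$. All norms on $\R^{n+1}/L_I$ are equivalent, so
\begin{equation}\label{eq:dist}
d_{L_I}(z) \le c \sum_{j \in I} |\nu_j \cdot z|.
\end{equation}

The \emph{spine} of $K$ is $L_{\{1,\dots,N\}}$. We write $\cP_K$ for the set of \emph{horizontal} $n$-planes, those whose normal lies in the spine, and put $\Theta_K = \haus^{n+1}(K \cap B_1)/\omega_{n+1}$. The main theorem is vacuous if $\cP_K = \emptyset$. We therefore rotate so that $e_{n+1}$ lies in the spine, and then $\omega_n\Theta_K = \haus^n(K \cap \R^n \cap B_1)$.

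As in \cite{EL}, $\cD_\delta(K)$ is the class of domains $\Omega = \Phi(\Psi(K)) \cap B_1$, where $\Psi$ is linear with $|\Psi - \Id| \le \delta$, and $\Phi : B_2 \to \R^{n+1}$ is a $C^2$ diffeomorphism onto its image with
\[
\Phi(0) = 0, \qquad D\Phi|_0 = \Id, \qquad |\Phi - \mathrm{id}|_{C^2(B_2)} \le \delta .
\]
The tangent cone of $\Omega$ at $0$ is $T_0\Omega = \Psi(K)$. With $G = (\Phi \circ \Psi)^{-1}|_{B_1}$ and $\ell_j = \nu_j \cdot G$ we have
\begin{equation}\label{eq:omega}
\Omega = G^{-1}(K) = \{ y \in B_1 : \ell_j(y) \ge 0 \ \ \forall j\}.
\end{equation}
A vector field $X$ is \emph{tangential} if $D\ell_j(y) \cdot X(y) = 0$ whenever $y \in \Omega$ and $\ell_j(y) = 0$. Equivalently, $X(y)$ is orthogonal to all outer normals of $\Omega$ at $y$.

\subsection{Varifolds}
See \cite{Si:gmt} for background. For an integral $n$-varifold $M$ we write $\mu = \mu_M$ for its mass measure, $\nabla$ for the gradient along $M$, and $\theta_M(x,r) = \mu(B_r(x))/(\omega_n r^n)$. The class $\cIVT(\Omega,B_1)$ of varifolds with \emph{free boundary} in $\Omega$ consists of the integral $n$-varifolds in $B_1$ such that $\mu(B_1 \setminus \sint\Omega) = 0$ and, for some $H \in L^1_{loc}(\mu)$,
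\begin{equation}\label{eq:fv}
\int \dv_M X \, d\mu = -\int H \cdot X \, d\mu \quad \text{for all tangential } X \in C^1_c(B_1,\R^{n+1}).
\end{equation}
In $\sint\Omega$, $H$ is the usual generalized mean curvature. We use the following standard combination of Allard's integral compactness theorem, the constancy theorem and Allard's interior regularity theorem (\cite{All}, or \cite[Sections 24, 41, 42]{Si:gmt}).

\begin{theorem}[Allard]\label{thm:allard}
Let $U \subset \R^{n+1}$ be open and convex, and let $\Pi$ be an affine $n$-plane meeting $U$. Let $M_i$ be integral $n$-varifolds with bounded masses. Suppose that in each $U' \subset\subset U$, for large $i$, $M_i$ has generalized mean curvature $H_i$ and no boundary, and $\|H_i\|_{L^\infty(U')} + \int_{U'} d_\Pi^2\,d\mu_{M_i} \to 0$. Then a subsequence converges in $U$ to $Q[\Pi \cap U]$ for an integer $Q \ge 0$. If $Q = 1$, then in each $U' \subset\subset U$ these $M_i$ are eventually multiplicity-one graphs over $\Pi$ of functions tending to $0$ in $C^1$.
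\end{theorem}

\subsection{Excess}
We work in a class which is preserved when we change the center and the scale.

\begin{definition}
A \emph{$\delta$-pair} $(G,M)$ consists of a $C^2$ map $G : B_1 \to \R^{n+1}$ with $G(0) \in K$, and a varifold $M \in \cIVT(\Omega,B_1)$ with $\Omega$ given by \eqref{eq:omega}, such that
\[
|DG - \Id| \le \delta, \qquad \kappa := \|H\|_{L^\infty(\mu)} + |D^2G|_{C^0(B_1)} \le \delta .
\]
\end{definition}

We always take $\delta$ small in terms of $K$. Then $|D\ell_j| \le 2$, and $A := (DG)^{-1}$ satisfies $|A - \Id| \le c\delta$ and $|DA| \le c\kappa$. For $x \in \Omega$ and $r > 0$ define
\[
I(x,r) = \{ j : \ell_j(x) < 2r\}, \qquad \beta(x,r) = \sum_{j \in I(x,r)} \frac{\ell_j(x)}{r}.
\]
If $j \notin I(x,r)$ then $\ell_j > 0$ in $B_r(x) \cap B_1$. So tangentiality in $B_r(x)$ need only be checked for $j \in I(x,r)$. Treating each $j$ separately gives
\begin{equation}\label{eq:beta}
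\beta \le 2N, \qquad \int_0^\infty \beta(x,r)\frac{dr}{r} \le 2N, \qquad \sum_{k \ge 1}\beta(x,\sigma^k) \le 4N \quad (0 < \sigma \le 1/2).
\end{equation}

An affine function $h$ is \emph{admissible in $B_r(x)$} if $|Dh| = 1$ and $Dh \cdot D\ell_j(x) = 0$ for all $j \in I(x,r)$. The second condition is equivalent to $Dh \in A(x)L_{I(x,r)}$. An admissible function stays admissible when $r$ decreases. Note that $|h|$ is the distance to the plane $\{h = 0\}$, and that $|\nabla h|$ is the sine of the angle between this plane and the tangent plane of $M$. The \emph{excess} is
\[
\cE(h,x,r) = r^{-n-2}\int_{B_r(x)} h^2 \, d\mu .
\]

Suppose $x \in \Omega$ and $B_r(x) \subset B_1$. To \emph{rescale at $(x,r)$} is to replace $G$ by $r^{-1}G(x + r\,\cdot)$, $h$ by $r^{-1}h(x + r\,\cdot)$, and $M$ by its image under $y \mapsto (y-x)/r$. Since $K$ is a cone, the result is again a $\delta$-pair, and its $\kappa$ is at most $r$ times the old one. The objects $I$, $\beta$, $\cE$ and admissibility at $(x,r)$ become the same objects at $(0,1)$.

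\section{Main theorem}

\begin{theorem}[Allard-type regularity]\label{thm:main}
Let $K \subset \R^{n+1}$ be a polyhedral cone domain. There is $\alpha_*(K) \in (0,1]$ with the following property. Let $0 < \alpha < \alpha_*$, and let $0 < \rho \le 1/512$ satisfy
\begin{equation}\label{eq:rho}
(1-\rho^2)^{n/2} > 3/4 .
\end{equation}
Then there are $\delta, c > 0$, depending only on $K,\alpha,\rho$, such that the following holds. Let $\Omega = \Phi(\Psi(K)) \cap B_1 \in \cD_\delta(K)$, $M \in \cIVT(\Omega,B_1)$, $V \in \cP_{T_0\Omega}$ and $p \in V^\perp$ satisfy
\begin{gather*}
E := \int_{B_1} d_{p+V}^2 \, d\mu + \|H\|^2_{L^\infty(\mu)} + |D^2\Phi|^2_{C^0(B_2)} \le \delta^2, \\
\theta_M(0,1) \le \tfrac32 \Theta_{T_0\Omega}, \qquad \spt M \cap B_\rho \ne \emptyset .
\end{gather*}
Put $q = \Phi^{-1}(p)$ and $W = D\Phi^{-1}|_p V$. Then $B_{1/256} \subset B_{1/128}(q) \subset B_{2/3}$, and there is $f : (q+W) \cap B_{3/4} \to W^\perp$ with $|f|_{C^{1,\alpha}} \le cE^{1/2}$ such that
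\begin{equation}\label{eq:main}
\Phi^{-1}(\spt M) \cap B_{2/3} = \graph_{q+W}(f) \cap \Psi(K) \cap B_{2/3}.
\end{equation}
The same holds with $p+V$ in place of $q+W$.
\end{theorem}

\begin{remark}
The number $\alpha_*$ is defined in \eqref{eq:alpha} from the Neumann eigenvalues of the tangent cones of $K$. It equals $1$ for $\R^{n+1}$ and for a half-space, and $\min\{1,\pi/\gamma - 1\}$ for a wedge of angle $\gamma < \pi$.
\end{remark}

This is \cite[Theorem 3.1]{EL}, with the conclusion in a larger ball and with two corrections. First, that theorem is stated with $\rho = 1/512$ in all dimensions. Condition \eqref{eq:rho} allows this value for all $n \le 150827$. In the remaining dimensions $\rho$ has to be decreased.

\begin{example}\label{ex:two}
If \eqref{eq:rho} fails for $\rho = 1/512$, pick $0 < t < 1/512$ with $(1-t^2)^{n/2} \le 3/4$. Let $K = \R^{n+1}$, and let $M$ be the sum of the planes $\{x_{n+1} = t\}$ and $\{x_{n+1} = t+s\}$, with $s > 0$ small. Take $p+V$ to be the first plane. Then $\theta_M(0,1) \le 3/2$ and $E \le \omega_n s^2$, but $M$ has two sheets in $B_{1/256}$.
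\end{example}

Second, \cite{EL} takes the graph over $(q+W) \cap \Psi(K)$, while in \eqref{eq:main} we intersect the graph with $\Psi(K)$. These are the same when the plane is horizontal for $\Psi(K)$. That is always the case for $p+V$, and it is the case for $q+W$ if $p = 0$ or $\Phi = \mathrm{id}$. Otherwise the former version can fail.

\begin{example}\label{ex:tilt}
Let $n = 1$, $K = \{x_1 \ge 0\}$, $\Psi = \Id$ and $\Phi(x) = (x_1, x_2 + s x_1x_2)$, with $s > 0$ small. Let $V = \R e_1$, $p = se_2$, and let $M$ be the ray $K \cap \{x_2 = 2s\}$. Then $q = p$, and $W$ is spanned by $(1,-s^2)$. The point $2se_2$ lies in $\Phi^{-1}(\spt M)$, but its orthogonal projection to $q+W$ lies outside $K$.
\end{example}

\subsection{Outline of proof}
Section \ref{sec:fv} derives three estimates from \eqref{eq:fv}, by testing with a radial field, a vertical field and an inward field. Section \ref{sec:lin} treats the linear Neumann problem in a convex cone. Section \ref{sec:decay} shows by a blow-up that multiplicity one passes from each scale to the next, and that the excess decays when $\beta$ is small. In Section \ref{sec:reg} we iterate at each point of $\spt M$, and Whitney's theorem turns the resulting tangent planes into a graph.

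\section{First variation estimates}\label{sec:fv}

Throughout this section $(G,M)$ is a $\delta$-pair, with $\delta$ small in terms of $K$.

\begin{lemma}[Monotonicity]\label{lem:mono}
For every $x \in \Omega$ the function
\[
r \mapsto \theta_M(x,r)\exp\Big( c\int_0^r \big(\kappa t + \beta(x,t)\big)\frac{dt}{t}\Big)
\]
is non-decreasing for $0 < r \le 1 - |x|$. By \eqref{eq:beta}, the exponential factor lies between $1$ and a constant depending only on $K$.
\end{lemma}

\begin{proof}
Fix $t < 1 - |x|$, and put $I = I(x,t)$ and $b = \kappa t + \beta(x,t) \le c$. By \eqref{eq:dist} there is $z \in L_I$ with $|G(x) - z| \le ct\beta(x,t)$. Define
\[
Y(y) = A(y)\big(G(y) - z\big).
\]
For $j \in I$ we have $D\ell_j \cdot Y = \nu_j \cdot (G - z) = \ell_j$, so $Y$ is tangential in $B_t(x)$. Since $DY = \Id + (DA)(G - z)$, and by Taylor's theorem at $y$,
\[
|DY - \Id| \le cb, \qquad |Y - (y-x)| \le cbt \qquad \text{in } B_t(x).
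\]

Let $\phi \in C_c^\infty([0,1))$ be non-increasing, with $\phi = 1$ on $[0,1/2]$. We evaluate $\phi$ and $\phi'$ at $|y-x|/t$, and set $m(t) = \int \phi\,d\mu$. On the support of $\phi'$ we have $|Y| \le (1+cb)|y-x|$. Taking $X = \phi Y$ in \eqref{eq:fv} gives
\[
(n - cb)\,m(t) \le \int |\phi'|\frac{|Y|}{t}\,d\mu \le (1+cb)\int |\phi'|\frac{|y-x|}{t}\,d\mu = (1+cb)\,t\,m'(t).
\]
Hence $tm' \ge (n - cb)m$, with a larger $c$ which is independent of $\phi$. Integrate in $t$, and let $\phi$ increase to $1_{[0,1)}$.
\end{proof}

\begin{corollary}\label{cor:lower}
If $x \in \spt M$ and $B_r(x) \subset B_1$, then $\mu(B_r(x)) \ge r^n/c$. Consequently, if $h$ is affine with $|Dh| = 1$ and $|h(x)| \ge 2r$, then $\cE(h,x,r) \ge 1/c$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:mono} gives the mass bound at points where the density is at least $1$. These points have full $\mu$-measure, so they are dense in $\spt M$. For the last claim, note that $|h| \ge r$ in $B_r(x)$.
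\end{proof}

\begin{lemma}[Equation for the height]\label{lem:eq}
Let $h$ be admissible in $B_1$. For all $\varphi,\zeta \in C^1_c(B_1)$,
\begin{gather}
\Big|\int \nabla h \cdot \nabla\varphi \, d\mu\Big| \le c\kappa\int \big(|\varphi| + |\nabla\varphi|\big)\,d\mu, \label{eq:harm}\\
\int \zeta^2|\nabla h|^2\,d\mu \le c|\zeta|_{C^1}^2\int_{B_1}(h^2 + \kappa^2)\,d\mu. \label{eq:cacc}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z(y) = A(y)A(0)^{-1}Dh$. For $j \in I(0,1)$ we have $D\ell_j(y) \cdot Z(y) = D\ell_j(0) \cdot Dh = 0$, so $Z$ is tangential. Also $|Z - Dh| + |DZ| \le c\kappa$. Taking $X = \varphi Z$ in \eqref{eq:fv} gives \eqref{eq:harm}. Taking $\varphi = \zeta^2h$ in \eqref{eq:harm} and using Young's inequality gives \eqref{eq:cacc}.
\end{proof}

\begin{lemma}[Hardy-type inequality]\label{lem:hardy}
Let $h$ be admissible in $B_1$. For $t > 0$ let $\Gamma_t$ be the set of $y \in B_1$ with $\ell_j(y) < t$ for some $j \in I(0,1)$. Then for every non-negative $\psi \in C^1_c(B_1)$,
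\[
\int_{\Gamma_t}\psi\,d\mu \le ct\int\big(\psi + |\nabla\psi|\big)\,d\mu + c\int\psi|\nabla h|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
We may assume $I = I(0,1) \neq \emptyset$. Let $j \in I$, and let $\bn$ be a unit normal of $M$. The component of $\bn$ orthogonal to $Dh$ has length $|\nabla h|$, and $D\ell_j(0) \perp Dh$. So $|D\ell_j \cdot \bn| \le 2|\nabla h| + c\kappa$, and for small $\delta$,
\[
\nabla\ell_j \cdot \tau = D\ell_j \cdot \tau - (D\ell_j \cdot \bn)(\tau \cdot \bn) \ge 2 - c\delta - c|\nabla h| \ge 1 - c|\nabla h|^2 .
\]
In $\sint\Omega$ define $d = (\sum_{j \in I} 1/\ell_j)^{-1}$. Then $0 < d \le \min_{j \in I}\ell_j$ and $Dd = \sum_{j \in I} (d/\ell_j)^2D\ell_j$. The numbers $d/\ell_j$ sum to $1$, so their squares sum to a number in $[1/N,1]$. Therefore
\[
\nabla d \cdot \tau \ge 1/N - c|\nabla h|^2 .
\]

Let $\chi \in C^1(\R)$ vanish near $0$ and satisfy $0 \le \chi' \le 1_{(0,t)}$, so that $0 \le \chi \le t$. The field $X = \psi\chi(d)\tau$, extended by zero, has compact support in $\sint\Omega$. By \eqref{eq:fv},
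\[
\int\psi\chi'(d)\big(1/N - c|\nabla h|^2\big)\,d\mu \le -\int\chi(d)(\nabla\psi + \psi H)\cdot\tau\,d\mu \le ct\int\big(\psi + |\nabla\psi|\big)\,d\mu .
\]
Let $\chi'$ increase to $1_{(0,t)}$. This proves the lemma, because $\mu$ is concentrated on $\sint\Omega$, and $0 < d < t$ on $\Gamma_t \cap \sint\Omega$.
\end{proof}

\section{The linearized problem}\label{sec:lin}

In this section balls lie in $\R^n$, and $C \subset \R^n$ is the interior of a polyhedral cone domain. We call $v \in W^{1,2}(C \cap B_R)$ \emph{Neumann harmonic} if $\int_C Dv \cdot D\varphi = 0$ for all $\varphi \in C^1_c(B_R)$. By density, $\varphi$ may then be any function in $W^{1,2}(C \cap B_R)$ vanishing near $\del B_R$.

The next lemma is a known Lichnerowicz-type bound; compare \cite{Esc}, \cite{Maz}, \cite{ACH} and \cite[Section 5]{EL}. We deduce it from the following classical fact \cite[Theorem 3.2.1.3]{Gri}. \emph{If $U$ is bounded, open and convex, $u \in W^{1,2}(U)$, $F \in L^2(U)$, and $\int_U Du \cdot D\varphi = \int_U F\varphi$ for all $\varphi \in W^{1,2}(U)$, then $u \in W^{2,2}(U)$.}

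\begin{lemma}\label{lem:liouville}
Let $u$ be homogeneous of degree $\gamma \in (0,1]$ and Neumann harmonic in $C \cap B_3$. Then $u(y) = a \cdot y$ for a vector $a$ with $C + \R a = C$.
\end{lemma}

\begin{proof}
Let $\chi \in C_c^\infty(B_3)$ be radial and equal to $1$ on $B_2$. Since $D\chi$ is tangent to $\del C$, the function $\chi u$ satisfies the hypothesis of the fact above in $U = C \cap B_3$, with $F = -2Du \cdot D\chi - u\Delta\chi$. Hence $w = (1+|Du|^2)^{1/2}$ lies in $W^{1,2}(C \cap B_2)$.

Let $Z$ be the union of the faces of $\overline C$ of dimension at most $n-2$. By even reflection, $u$ is smooth on $\overline C \setminus Z$, and $w$ has zero normal derivative on $\del C \setminus Z$. Since $u$ is harmonic,
\[
\Delta w = w^{-1}|D^2u|^2 - w^{-3}|D^2u\,Du|^2 \ge w^{-3}|D^2u|^2 .
\]
So $\int_C\varphi w^{-3}|D^2u|^2 \le -\int_C Dw \cdot D\varphi$ for every Lipschitz $\varphi \ge 0$ with compact support in $B_2 \setminus Z$. As $Z$ has codimension at least two, there are logarithmic cutoffs $0 \le \chi_k \le 1$, vanishing near $Z$, with $\chi_k \to 1$ in $W^{1,2}(B_2)$ and almost everywhere. Take $\varphi = (1-|y|)_+\chi_k$. Fatou's lemma gives
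\[
\int_{C \cap B_1}(1-|y|)\,w^{-3}|D^2u|^2 \le \int_{C \cap B_1}\del_r w .
\]
But $\del_rw \le 0$, because $Du$ is homogeneous of degree $\gamma - 1 \le 0$. Thus $D^2u = 0$ and $u = a \cdot y$. The Neumann condition says that $a$ is parallel to every facet of $C$.
\end{proof}

\begin{prop}\label{prop:linear}
There are $\alpha(C) \in (0,1]$ and $c(C)$ such that the following holds. If $v$ is Neumann harmonic in $C \cap B_{1/2}$ and $\int_{C \cap B_{1/2}}v^2 \le 1$, then there is an affine function $l$ with $C + \R\,Dl = C$ and $|l(0)| + |Dl| \le c(C)$, for which
\[
\int_{C \cap B_s}(v-l)^2 \le (2s)^{n+2+2\alpha(C)} \qquad (0 < s \le 1/2).
\]
\end{prop}

\begin{proof}
If $n = 1$, then $v$ is affine, and constant when $C$ is a half-line, so we take $l = v$ and $\alpha(C) = 1$. Let $n \ge 2$. The connected Lipschitz domain $C \cap S^{n-1}$ has an orthonormal basis of Neumann eigenfunctions $\phi_k$. Write the eigenvalues as $\gamma_k(\gamma_k+n-2)$, where $0 = \gamma_0 < \gamma_1 \le \dots \to \infty$. Integration in polar coordinates shows that each $r^{\gamma_k}\phi_k$ is Neumann harmonic.

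Test the equation for $v$ with $\zeta(r)\phi_k$, where $\zeta \in C_c^\infty(0,1/2)$. This shows that $v_k(r) = \int v(r\,\cdot)\phi_k$ solves
\[
r^2v_k'' + (n-1)rv_k' = \gamma_k(\gamma_k+n-2)v_k .
\]
Hence $v_k$ is a combination of $r^{\gamma_k}$ and $r^{2-n-\gamma_k}$, the latter replaced by $\log r$ if $n = 2$ and $k = 0$. The second solution does not occur, since $\int (v_k')^2r^{n-1}dr < \infty$. So $v = \sum a_kr^{\gamma_k}\phi_k$, and the sum is orthogonal in $L^2(C \cap B_s)$ for every $s \le 1/2$.

Let $l$ be the sum of the terms with $\gamma_k \le 1$. By Lemma \ref{lem:liouville} it is affine with $C + \R\,Dl = C$, and by orthogonality its $L^2(C \cap B_{1/2})$ norm is at most $1$. The remaining terms give the decay, with $1 + \alpha(C) = \min(\{2\} \cup \{\gamma_k : \gamma_k > 1\})$.
\end{proof}

The cone $K$ has finitely many tangent cones, so we may define
\begin{equation}\label{eq:alpha}
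\alpha_*(K) = \min_{z \in K}\ \alpha\big(\R^n \cap \sint T_zK\big) > 0 .
\end{equation}

\section{Excess decay}\label{sec:decay}

Fix $\alpha$ and $\rho$ as in Theorem \ref{thm:main}. By \eqref{eq:rho} we can fix $\lambda$ with
\begin{equation}\label{eq:lambda}
3/2 < \lambda < 2(1-\rho^2)^{n/2}.
\end{equation}
We say $M$ is \emph{one-sheeted in $B_r(x)$} if
\[
\mu(B_r(x)) \le \lambda\,a_\Omega(x,r), \qquad a_\Omega(x,r) := \haus^n\big(\Omega \cap (x+\R^n) \cap B_r(x)\big).
\]
This condition is preserved by rescaling, and implies $\theta_M(x,r) \le \lambda < 2$.

\begin{prop}\label{prop:decay}
There are $\sigma \in (0,1/8]$, $\eps > 0$ and $c_0$ such that the following holds. Let $(G,M)$ be an $\eps$-pair which is one-sheeted in $B_1$, with $\spt M \cap B_\rho \ne \emptyset$. Let $h$ be admissible in $B_1$, and suppose that for some $\eta \in [0,\eps]$,
\[
\cE(h,0,1) \le \eta^2, \qquad \kappa \le \eps\eta .
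\]
\begin{enumerate}
\item $M$ is one-sheeted in $B_\sigma(x)$ for every $x \in \spt M \cap \overline{B_{3/4}}$.
\item If also $0 \in \spt M$ and $\beta(0,1) \le \eps$, then there is $h'$, admissible in $B_1$, with
\[
|h' - h|_{C^1(B_1)} \le c_0\eta, \qquad \cE(h',0,\sigma) \le \sigma^{2\alpha}\eta^2 .
\]
\end{enumerate}
\end{prop}

We argue by contradiction, and first identify the limit. Call $(G_i,M_i,h_i,\eta_i)$ a \emph{blow-up sequence} if it satisfies the hypotheses preceding (1), with $\eps_i \to 0$ in place of $\eps$. After passing to a subsequence, $I = I(0,1)$ is independent of $i$, and for $j \in I$ the functions $\ell_j$ of $G_i$ converge in $C^1(B_1)$ to $b_j + \nu_j \cdot y$, for some $b_j \in [0,2]$. Set
\begin{align*}
P &= \{y \in \R^{n+1} : b_j + \nu_j \cdot y > 0 \ \ \forall j \in I\}, \\
\Lambda_t &= \{y \in B_1 : b_j + \nu_j \cdot y < t \text{ for some } j \in I\}.
\end{align*}
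For large $i$, any given compact subset of $P \cap B_1$ lies in $\sint\Omega_i$, and $\Lambda_t$ lies in the set $\Gamma_{2t}$ of Lemma \ref{lem:hardy}.

We record three facts about the areas $a_P$.
\begin{enumerate}
\item[(a)] If $x_i \to x$ and $B_r(x_i) \subset B_1$, then $a_{\Omega_i}(x_i,r) \to a_P(x,r)$. This follows by dominated convergence, since $\del P$ meets $x + \R^n$ in a null set.
\item[(b)] If $x \in \overline P$ then $a_P(x,r) > 0$, since $x + \sint K \subset P$.
\item[(c)] In the definition of $a_P$ we may replace $\R^n$ by $e^\perp$, for any unit $e \in L_I$. Indeed, the reflection fixing $x$ and exchanging the directions $e$ and $e_{n+1}$ preserves $P$.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Along a further subsequence of a blow-up sequence, the following hold.
\begin{enumerate}
\item $\sup_{\spt M_i \cap B_s}|h_i| \to 0$ for every $s < 1$, and $h_i$ converges to an affine function $h$ with $e := Dh \in L_I$.
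\item $\mu_i \to \haus^n \llcorner (P \cap \{h = 0\})$ as Radon measures in $B_1$.
\item In compact subsets of $P \cap B_1$, the $M_i$ are eventually multiplicity-one graphs over $\{h = 0\}$ of functions $u_i \to 0$ in $C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The uniform convergence follows from Corollary \ref{cor:lower}. As $\spt M_i$ meets $B_\rho$, we get $\limsup|h_i(0)| \le \rho$. So we may assume $h_i \to h$ with $|h(0)| \le \rho$, and $e \in L_I$ because $A_i(0) \to \Id$. This proves (1).

We may assume $\mu_i \to \mu_\infty$ in $B_1$. By Theorem \ref{thm:allard} in $U = P \cap B_1$, we may also assume $\mu_\infty = Q\,\haus^n \llcorner \{h = 0\}$ in $U$, for an integer $Q$. Let $\zeta \in C^1_c(B_1)$. Lemma \ref{lem:hardy} with $\psi = \zeta^2$, together with \eqref{eq:cacc}, gives
\[
\int_{\Lambda_t}\zeta^2\,d\mu_\infty \le \liminf_i\int_{\Lambda_t}\zeta^2\,d\mu_i \le c|\zeta|_{C^1}^2\,t .
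\]
Letting $t \to 0$ shows that $\mu_\infty(B_1 \setminus P) = 0$. Corollary \ref{cor:lower} now gives $Q \ge 1$.

The set $P$ is invariant under translation by $e$, and $sP \subset P$ for $0 < s \le 1$. So by (c) and (a),
\[
Q(1-\rho^2)^{n/2}a_P(0,1) \le Q\,a_P\big(0,\sqrt{1-h(0)^2}\big) = \mu_\infty(B_1) \le \lambda\,a_P(0,1).
\]
By (b) and \eqref{eq:lambda}, $Q < 2$. Hence $Q = 1$, which gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Choose $\sigma \le 1/8$ so that
\begin{equation}\label{eq:sigma}
(2\sigma)^{n+2+2\alpha_*} < \sigma^{n+2+2\alpha}.
\end{equation}
The constant $c_0$ is chosen below, and depends only on $K$. If no $\eps$ works, there is a blow-up sequence along which (1) always fails or (2) always fails. Apply Lemma \ref{lem:limit} to it.

Suppose (1) fails at points $x_i$. We may assume $x_i \to x$, and then $x \in \overline P \cap \{h = 0\}$. By Lemma \ref{lem:limit}(2), (c) and (a), both $\mu_i(B_\sigma(x_i))$ and $a_{\Omega_i}(x_i,\sigma)$ converge to $a_P(x,\sigma)$, which is positive by (b). Since $\lambda > 1$, this is a contradiction.

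Suppose (2) fails. Then $\eta_i > 0$, since otherwise $h' = h_i$ works. Because $0 \in \spt M_i$ and $\beta_i(0,1) \to 0$, we have $h(0) = 0$ and $b_j = 0$ for $j \in I$. Thus $P = \sint K_I$. By \eqref{eq:dist} there are $z_i \in L_I$ with $|z_i - G_i(0)| \to 0$. For $j \notin I$ they satisfy $\nu_j \cdot z_i \ge 2 - o(1)$, so $K_I = T_{z_i}K$ for large $i$. Therefore $C = P \cap e^\perp$ is congruent to one of the cones in \eqref{eq:alpha}.

\emph{Step 1: non-concentration.} Put $v_i = h_i/\eta_i$. By hypothesis and \eqref{eq:cacc},
\begin{equation}\label{eq:vbound}
\int_{B_1}v_i^2\,d\mu_i \le 1, \qquad \int_{B_{3/4}}|\nabla v_i|^2\,d\mu_i \le c .
\end{equation}
Fix $\zeta \in C^1_c(B_{3/4})$ equal to $1$ on $B_{1/2}$, and apply Lemma \ref{lem:hardy} with $\psi = \zeta^2(1+v_i^2)$. By \eqref{eq:vbound} we have $\int(\psi + |\nabla\psi|)\,d\mu_i \le c$. By \eqref{eq:vbound} and Lemma \ref{lem:limit}(1),
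\[
\int\psi|\nabla h_i|^2\,d\mu_i = \int\zeta^2(\eta_i^2 + h_i^2)|\nabla v_i|^2\,d\mu_i \to 0 .
\]
Hence for every $t > 0$,
\begin{equation}\label{eq:nonconc}
\limsup_i\int_{B_{1/2} \cap \Lambda_t}(1+v_i^2)\,d\mu_i \le ct .
\end{equation}

\emph{Step 2: the limit is Neumann harmonic.} Over compact subsets of $C \cap B_{3/4}$, the maps $y \mapsto y + u_i(y)$ parametrize $M_i$ and converge to the identity in $C^1$. Pull back $v_i$ by these maps. By \eqref{eq:vbound} and Rellich's theorem, a subsequence of the pull-backs converges, strongly in $L^2_{loc}$ and weakly in $W^{1,2}_{loc}$, to some $v \in W^{1,2}(C \cap B_{3/4})$ with $\int v^2 \le 1$.

Let $\varphi \in C^1_c(B_{1/2})$. Since $\kappa_i/\eta_i \to 0$, \eqref{eq:harm} gives $\int\nabla v_i \cdot \nabla\varphi\,d\mu_i \to 0$. The part of this integral outside $\Lambda_t$ converges to $\int_{C \setminus \Lambda_t}Dv \cdot D\varphi$. The part inside $\Lambda_t$ is eventually at most $c|\varphi|_{C^1}t^{1/2}$ in absolute value, by \eqref{eq:vbound}, \eqref{eq:nonconc} and Cauchy--Schwarz. Letting $t \to 0$, we find that $v$ is Neumann harmonic in $C \cap B_{1/2}$.

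\emph{Step 3: the new plane.} Let $l$ be given by Proposition \ref{prop:linear}, extended to be constant in the direction $e$. Then $K_I$ is invariant under translation by $Dl$, so $Dl \in L_I$. Define
\[
l_i(y) = l(0) + \big(A_i(0)Dl\big)\cdot y, \qquad h_i' = \frac{h_i - \eta_il_i}{|Dh_i - \eta_iDl_i|}.
\]
Then $h_i'$ is admissible in $B_1$, and $l_i \to l$. The denominator differs from $1$ by at most $c\eta_i$, so $|h_i' - h_i|_{C^1(B_1)} \le c_0\eta_i$ for large $i$, with $c_0 = c_0(K)$. Split $B_\sigma$ along $\Lambda_t$ as in Step 2, use \eqref{eq:nonconc}, and let $t \to 0$. We obtain
\begin{align*}
\limsup_i\ \eta_i^{-2}\int_{B_\sigma}(h_i')^2\,d\mu_i &= \limsup_i\int_{B_\sigma}(v_i - l_i)^2\,d\mu_i \\
&\le \int_{C \cap B_\sigma}(v-l)^2 \le (2\sigma)^{n+2+2\alpha_*}.
\end{align*}
By \eqref{eq:sigma}, conclusion (2) holds for large $i$. This is a contradiction.
\end{proof}

\section{Regularity}\label{sec:reg}

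Assume the hypotheses of Theorem \ref{thm:main}, with $\delta$ small. Let $h$ be a signed distance function to $p+V$, and let $S = \spt M \cap \overline{B_{3/4}}$. Let $\sigma$ and $\eps$ be as in Proposition \ref{prop:decay}, and put $r_k = \sigma^k$.

\begin{theorem}\label{thm:decay}
Let $x \in S$. Then $M$ is one-sheeted in $B_{r_k}(x)$ for all $k \ge 1$. Moreover there is an affine function $h_x$ with $|Dh_x| = 1$, $h_x(x) = 0$ and $|h_x - h|_{C^1(B_1)} \le cE^{1/2}$, such that
\begin{equation}\label{eq:decay}
r^{-n}\int_{B_r(x)}\big(r^{-2}h_x^2 + |\nabla h_x|^2\big)\,d\mu \le cEr^{2\alpha} \qquad (0 < r \le \sigma/2).
\end{equation}
\end{theorem}

\begin{proof}
With $G = (\Phi \circ \Psi)^{-1}$, the pair $(G,M)$ is a $c\delta$-pair with $\kappa \le cE^{1/2}$. The function $h$ is admissible in $B_1$, because $V \in \cP_{T_0\Omega}$. As $\delta \to 0$, both $\omega_n\Theta_{T_0\Omega}$ and $a_\Omega(0,1)$ tend to $\omega_n\Theta_K$. Since $\lambda > 3/2$, $M$ is one-sheeted in $B_1$ for small $\delta$. Proposition \ref{prop:decay}(1), with $\eta = cE^{1/2}/\eps$, shows that $M$ is one-sheeted in $B_{r_1}(x)$.

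Let $h_1$ be the affine function with $h_1(x) = h(x)$ whose gradient is the unit vector in the direction of $A(x)A(0)^{-1}Dh$. It is admissible in $B_{r_1}(x)$, and $|h_1 - h|_{C^1(B_1)} \le c\kappa$. So for a large constant $c_1$, the number $\eta_1 = c_1E^{1/2}$ satisfies $\cE(h_1,x,r_1) \le \eta_1^2$ and $\kappa r_1 \le \eps\eta_1$.

Call $k$ \emph{good} if $\beta(x,r_k) \le \eps$, and \emph{bad} otherwise. Define
\[
\eta_{k+1} = \sigma^\alpha\eta_k \quad (k \text{ good}), \qquad \eta_{k+1} = \sigma^{-(n+2)/2}\eta_k \quad (k \text{ bad}).
\]
By \eqref{eq:beta} at most $4N/\eps$ indices are bad, and always $\eta_{k+1} \ge \sigma\eta_k$. Thus for small $\delta$ and all $k$,
\[
\eta_k \le cE^{1/2}r_k^\alpha \le \eps, \qquad \kappa r_k \le \eps\eta_k .
\]

Suppose that $M$ is one-sheeted in $B_{r_k}(x)$, and that $h_k$ is admissible there with $\cE(h_k,x,r_k) \le \eta_k^2$. Rescale at $(x,r_k)$ and apply Proposition \ref{prop:decay}. By part (1), $M$ is one-sheeted in $B_{r_{k+1}}(x)$. If $k$ is good, let $h_{k+1}$ be given by part (2). If $k$ is bad, let $h_{k+1} = h_k$. In both cases $h_{k+1}$ is admissible in $B_{r_{k+1}}(x)$, and
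\[
\cE(h_{k+1},x,r_{k+1}) \le \eta_{k+1}^2, \qquad r_k^{-1}|h_{k+1}(x) - h_k(x)| + |Dh_{k+1} - Dh_k| \le c\eta_k .
\]
So the construction continues for all $k$, and $h_k$ converges to an affine function $h_x$ with
\[
r_k^{-1}|h_x(x) - h_k(x)| + |Dh_x - Dh_k| \le cE^{1/2}r_k^\alpha .
\]
The case $k = 1$ bounds $h_x - h$. By \eqref{eq:cacc} rescaled at $(x,r_k)$, estimate \eqref{eq:decay} holds for $r = r_k/2$ with $h_k$ in place of $h_x$. The last display and the bound $\theta_M(x,r_k) \le 2$ let us replace $h_k$ by $h_x$. Intermediate radii cost only a constant. Finally, $h_x(x) = 0$ by \eqref{eq:decay} and Corollary \ref{cor:lower}.
\end{proof}

We use Whitney's extension theorem in the following form \cite[Chapter VI, Theorem 4]{St}. \emph{Let $S \subset \R^{n+1}$ be closed, $0 < \alpha < 1$, and let $w_x$, $x \in S$, be affine functions such that for all $x,y \in S$,}
\begin{gather*}
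|w_x(x)| + |Dw_x| \le B, \\
|w_x(x) - w_y(x)| \le B|x-y|^{1+\alpha}, \qquad |Dw_x - Dw_y| \le B|x-y|^\alpha .
\end{gather*}
\emph{Then there is $w$ with $|w|_{C^{1,\alpha}(\R^{n+1})} \le c(n,\alpha)B$ and $w(x) = w_x(x)$ for all $x \in S$.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: $S$ lies in a level set.} We claim that for distinct $x,y \in S$ and $r = |x-y|$,
\begin{equation}\label{eq:jet}
r^{-1}|h_x(x) - h_y(x)| + |Dh_x - Dh_y| \le cE^{1/2}r^\alpha .
\end{equation}
For $r > \sigma/4$ this holds because $h_x$ and $h_y$ are both within $cE^{1/2}$ of $h$. Otherwise apply \eqref{eq:decay} in $B_r(x)$ and in $B_{2r}(y) \supset B_r(x)$. By Corollary \ref{cor:lower} there is $z \in B_r(x)$ at which $M$ has a tangent plane and
\[
r^{-1}\big(|h_x(z)| + |h_y(z)|\big) + |\nabla h_x(z)| + |\nabla h_y(z)| \le cE^{1/2}r^\alpha .
\]
So each of $Dh_x$ and $Dh_y$ is within $cE^{1/2}r^\alpha$ of a unit normal of $M$ at $z$. It is the same normal, since both are close to $Dh$. This bounds $Dh_x - Dh_y$, and the bound on $h_x - h_y$ at $z$ then gives \eqref{eq:jet}.

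Whitney's theorem, applied to $w_x = h - h_x$, gives $w$ with $|w|_{C^{1,\alpha}} \le cE^{1/2}$ and $w = h$ on $S$. In particular $|h| \le cE^{1/2}$ on $S$, so $|p| \le \rho + cE^{1/2}$. The normalization of $\Phi$ gives $|\Phi - \mathrm{id}|_{C^2(B_2)} \le cE^{1/2}$. Hence $|q-p| \le cE^{1/2}$, which yields the stated inclusions of balls. Moreover $g = (h-w)\circ\Phi$ satisfies
\[
|g - h|_{C^{1,\alpha}(B_1)} \le cE^{1/2}, \qquad g = 0 \text{ on } \Phi^{-1}(S).
\]

\emph{Step 2: the level set is a graph.} The plane $q+W$ has a signed distance function within $cE^{1/2}$ of $h$ in $C^1(B_1)$, hence within $cE^{1/2}$ of $g$ in $C^{1,\alpha}(B_1)$. So $g$ is strictly monotone along each segment in $B_1$ normal to $q+W$. On the normal segment through $y \in (q+W) \cap B_{3/4}$ it has exactly one zero $y + f(y)$, and $|f(y)| \le cE^{1/2}$. The implicit function theorem gives $|f|_{C^{1,\alpha}} \le cE^{1/2}$, and $\graph_{q+W}(f)$ agrees with $\{g = 0\}$ in $B_{2/3}$. The same applies to $p+V$. It remains to prove
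\begin{equation}\label{eq:fill}
\Phi^{-1}(\spt M) \cap B_{2/3} = \{g = 0\} \cap \Psi(K) \cap B_{2/3},
\end{equation}
and Step 1 gives the inclusion $\subset$.

\emph{Step 3: the graph is filled.} Let $\Sigma$ be the part of $\{g = 0\}$ which is the graph over $(p+V) \cap B_{7/10}$. Then $\{g = 0\} \cap B_{2/3} \subset \Sigma$ and $\Phi(\Sigma) \subset B_{3/4}$. Since $\Psi(K)$ is invariant under translation along $V^\perp$, the set $\Sigma^\circ = \Sigma \cap \sint\Psi(K)$ is a graph over a convex set. So it is connected, and it is dense in $\Sigma \cap \Psi(K)$.

The set $Z = \Sigma^\circ \cap \Phi^{-1}(\spt M)$ is closed in $\Sigma^\circ$. It is non-empty, because $\mu(B_\rho \cap \sint\Omega) = \mu(B_\rho) > 0$. To see that it is open, let $x \in \Phi(Z)$, so that $x \in \sint\Omega$. By Theorem \ref{thm:decay}, the rescalings of $M$ at $(x,r_k)$ satisfy the hypotheses of Theorem \ref{thm:allard} with $U = B_1$ and $\Pi = (Dh_x)^\perp$. We have $Q \le \lambda < 2$, and $Q \ge 1$ by Corollary \ref{cor:lower}. So $\spt M$ is a $C^1$ hypersurface near $x$. Its preimage under $\Phi$ lies in the $C^1$ hypersurface $\{g = 0\}$, and therefore contains a neighborhood of $\Phi^{-1}(x)$ in it.

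Thus $Z = \Sigma^\circ$. Taking closures gives $\Sigma \cap \Psi(K) \subset \Phi^{-1}(\spt M)$, which proves \eqref{eq:fill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Fix $\alpha$ and $\rho$ as in Theorem \ref{thm:main}. Let $s = 9/10$ and $\Psi_i = DF_i|_0$. Put
\[
\Phi_i(y) = s^{-1}\big(F_i(s\Psi_i^{-1}y) - F_i(0)\big) \quad \text{on } B_{21/20},
\]
and extend $\Phi_i$ to $B_2$ by interpolating with the identity in $B_{11/10}$, using a fixed cutoff. Then $\Psi_i \to \Id$, and $\Phi_i \to \mathrm{id}$ in $C^2(B_2)$. The image $M_i'$ of $M_i$ under $y \mapsto (y - F_i(0))/s$ has free boundary in $\Phi_i(\Psi_i(K)) \cap B_1$.

Take $p = 0$ and $V_i = (\Psi_ie_{n+1})^\perp$. The varifold convergence gives $E \to 0$, $\theta_{M_i'}(0,1) \to \Theta_K$, and $\spt M_i' \cap B_\rho \ne \emptyset$ for large $i$. By Theorem \ref{thm:main}, $\Phi_i^{-1}(\spt M_i')$ is in $B_{2/3}$ a graph over $V_i \cap \Psi_i(K)$, with $C^{1,\alpha}$ norm tending to $0$. The linear map $s\Psi_i^{-1}$ sends $V_i^\perp$ to $\R e_{n+1}$, and sends $V_i$ to a plane tending to $\R^n$. It therefore carries this graph to a graph over $K' \times \{0\}$ with $C^{1,\alpha}$ norm tending to $0$. Since $2s/3 > 1/2$, the latter agrees with $F_i^{-1}(\spt M_i)$ in $B_{1/2}$.
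\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{All:bdry} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975), 418--446.

\bibitem{ACH} B. Andrews, J. Clutterbuck and D. Hauer, \emph{Non-concavity of the Robin ground state}, arXiv:1711.02779.

\bibitem{DEGL} L. De Masi, N. Edelen, C. Gasparetto and C. Li, \emph{Regularity of minimal surfaces with capillary boundary conditions}, arXiv:2405.20796.

\bibitem{DGS} G. De Philippis, C. Gasparetto and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, arXiv:2306.02490.

\bibitem{EL} N. Edelen and C. Li, \emph{Regularity of free boundary minimal surfaces in locally polyhedral domains}, Comm. Pure Appl. Math. 75 (2022), 970--1031. Statements are quoted from arXiv:2006.15441.

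\bibitem{Esc} J. F. Escobar, \emph{Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate}, Comm. Pure Appl. Math. 43 (1990), 857--883.

\bibitem{Gri} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem{GrJo} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 13 (1986), 129--169.

\bibitem{HiSa} S. Hildebrandt and F. Sauvigny, \emph{Minimal surfaces in a wedge IV}, Calc. Var. Partial Differential Equations 8 (1999), 71--90.

\bibitem{MW} L. Mazurowski and T. Wang, \emph{Curvature estimates for stable free boundary minimal hypersurfaces in locally wedge-shaped manifolds}, arXiv:2307.12948.

\bibitem{Maz} V. Maz'ya, \emph{Boundedness of the gradient of a solution to the Neumann--Laplace problem in a convex domain}, C. R. Acad. Sci. Paris, Ser. I 347 (2009), 517--520.

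\bibitem{Si:cap} L. Simon, \emph{Regularity of capillary surfaces over domains with corners}, Pacific J. Math. 88 (1980), 363--377.

\bibitem{Si:gmt} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{Si:cyl} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993), 585--652.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Wa} G. Wang, \emph{Allard-type regularity for varifolds with prescribed contact angle}, arXiv:2403.17415.

\end{thebibliography}

\end{document}
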